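# Without Cooperation, Nondeterministic Self-Assembly in a Cone Is Semilinear

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether nondeterminism can substitute for cooperative binding in Winfree's abstract Tile Assembly Model. At temperature 2, where a tile can wait for two neighbors, tile systems paint fractals and undecidable sets. At temperature 1 a single matching side suffices, and directed systems paint only semilinear sets. In 2009, Doty, Patitz, and Summers left open whether the same holds for systems with many terminal assemblies that all show one pattern.

We settle this question for systems that grow inside a cone, such as the first quadrant. Every pattern that such a system weakly self-assembles is semilinear, with no assumption of directedness or pumpability. Hence every shape in a cone that strictly self-assembles at temperature 1 is semilinear. In the quadrant, directed and undirected systems paint exactly the same patterns, namely the semilinear ones. For an arbitrary planar system, we show that the pattern is semilinear in every convex region bounded by two eventually periodic paths of tiles. We do not settle the question for the whole plane.

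## 1 Introduction

In the abstract Tile Assembly Model (aTAM) of Winfree [16], square tiles attach one at a time to a growing assembly. The model owes its computational power to *cooperation*: at temperature 2 a tile can be required to match two neighbors, and so can combine two pieces of information. At temperature 1 any one match suffices. Whether anything algorithmic survives in this noncooperative model has been a central question since the work of Rothemund and Winfree [15].

The question is understood for *directed* systems, which have a unique terminal assembly. Doty, Patitz, and Summers [5] proved that a directed temperature-1 system satisfying a pumpability hypothesis paints a semilinear pattern. Meunier, Regnault, and Woods [13] proved that every sufficiently wide or tall path can be either pumped or blocked. Meunier and Regnault [12] then removed the pumpability hypothesis for directed systems; see also [6]. Removing directedness is posed as an open question in [5], and the power of undirected systems is again described as open in [12].

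An undirected system can still have a well-defined output. It *weakly self-assembles* a pattern if all its terminal assemblies have their black tiles in the same places. It *strictly self-assembles* a shape if they all have that shape. Bryans, Chiniforooshan, Doty, Kari, and Seki [2] showed that this freedom matters at temperature 2: some infinite shapes strictly self-assemble only in undirected systems. They asked whether the same is true of patterns.

There is reason to suspect that it matters at temperature 1 too. Undirected paths can read information by crashing into earlier tiles. This makes the existence of an infinite path undecidable [1], and it allows Turing machines to be simulated with high probability [4]. Blocking one such computation does not end the matter, because the blocking tiles may start another.

We show that, inside a cone, none of this can be made to produce a complicated pattern reliably. Every pattern painted by a temperature-1 system confined to a cone is semilinear (Theorem 3.1). In the first quadrant this is an exact characterization, and directed systems already attain it (Corollary 3.7). The quadrant is the setting of standard temperature-2 constructions such as Winfree's Sierpinski triangle, so the theorem separates the two temperatures there with nondeterminism fully allowed.

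The proof does not describe the terminal assemblies. Instead, it schedules the growth so that one region can be filled in the same way after two different histories. The colors must agree, so the pattern has a translation symmetry. We use the notions of visibility and right priority from Meunier and Woods [14] and from [13], and the combs of [5]. Our treatment of strips is in the spirit of the window movie lemma [11]. The new ingredients are a depth-first search that forgets its history at visible points (Section 4), and a game between two histories that produces a common future (Lemma 3.6).

## 2 Abstract Tile Assembly Model

We recall only what is needed; [15] is a good introduction. A *tile assembly system* (TAS) $\mathcal T=(T,\sigma,1)$ consists of a finite set of tile types and a finite, connected seed $\sigma$. A tile may attach at an empty position of $\mathbb Z^2$ if one of its positive-strength glues matches the abutting glue of a neighbor. An assembly is *producible* if it arises from $\sigma$ by finitely or infinitely many attachments, and *terminal* if it is producible and no tile can attach to it. The system is *directed* if it has only one terminal assembly.

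Let some tile types be black. Then $\mathcal T$ *weakly self-assembles* $X\subseteq\mathbb Z^2$ if $X$ is the set of black positions of every terminal assembly. Strict self-assembly is the case in which all types are black. Every producible assembly extends to a terminal one, so two facts hold:

* A tile at position $z$ of a producible assembly is black if and only if $z\in X$.
* Every terminal assembly occupies all of $X$.

A *cone* is a translate of the set of nonnegative combinations of two linearly independent vectors. A TAS is *confined* to a set if all its producible assemblies lie in that set.

A subset of $\mathbb Z^2$ is *semilinear* if it is a finite union of sets $b+\mathbb Nu+\mathbb Nv$. These are exactly the subsets definable in Presburger arithmetic [8, 9]. We say that $X$ is semilinear *on* $U$ if $X\cap U$ is semilinear.

A *stub* of an assembly is a directed grid edge from a tile to an empty position, across which some tile can attach. Its *state* is its glue together with its direction. For each state we fix one matching tile type, and we always use that type when we grow tiles. A producible assembly without stubs is terminal.

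We regard assemblies as trees, by fixing a spanning tree of the seed and joining each new tile to the tile from which it grew. A tile or stub *descends* from an edge if its path from the seed uses that edge. A *ray* is an infinite path of bound tiles that is eventually invariant, tile types included, under translation by a nonzero vector, its *period*.

Let $e$ be an edge of a producible tree. A *replacement past* for $e$ with *shift* $u$ is a finite set $K$ such that $K+u$ is the domain of a producible assembly in which $e+u$ is a stub with the state of $e$. A path of tiles grown through $e$ that avoids $K$ can be translated by $u$ and grown on that assembly. So if such a path ends at $z$, then

$$z\in X\iff z+u\in X. \tag{1}$$

## 3 Assembly of Patterns

The following is the main theorem of this paper.

**Theorem 3.1.** *Let $\mathcal T$ be a temperature-1 TAS, not necessarily directed, that weakly self-assembles $X$.*

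1. *If $\mathcal T$ is confined to a cone, then $X$ is semilinear.*
2. *If a producible assembly contains two rays with linearly independent periods, then $X$ is semilinear on the region of angle less than $\pi$ that they bound.*

In particular, a shape contained in a cone that strictly self-assembles at temperature 1 is semilinear.

### 3.1 Sectors and Targets

Both parts start from a tree $\alpha_0$, made of two rays and finitely many other tiles, whose rays bound a region $\Sigma_0$ of angle less than $\pi$. We must show that $X$ is semilinear on $\Sigma_0$.

For part 1, obtain $\alpha_0$ as follows. Surround the cone by two eventually periodic lattice paths that meet at an angle less than $\pi$. Choose a lattice path $Q$ from the seed to them, and grow finitely many tiles so that no empty position of $Q$ can be reached any more. Place inert dummy tiles on the two paths and on the final empty part of $Q$. This changes nothing, because no stub will ever point to these positions.

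Suppose that $X$ is not semilinear on $\Sigma_0$. The semilinear subsets of $\Sigma_0$ on which $X$ is semilinear then form a proper ideal, so some ultrafilter of semilinear subsets is disjoint from that ideal. We call such an ultrafilter a *target*, and say that its members *contain* it. One may think of a target as a point at infinity near which $X$ is not semilinear. Our goal is to show that there is no target.

Fix a target. A *configuration* is a tree with two distinguished rays, the *right wall* and the *left wall*. The region swept counterclockwise from the right wall to the left wall is its *sector*, and it contains the target. Configurations are obtained from $\alpha_0$ by finitely many steps inside the current sector, of three kinds:

* Grow a finite path.
* Grow a ray. The target does not lie on the ray, since $X$ is semilinear there. If the target is on its left, we call it a *right ray* and it becomes the right wall. Otherwise it is a *left ray* and becomes the left wall.
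* *Line* a wall. That is, attach along the wall, from some point on, a periodic family of finite trees, so that the wall and these trees have only finitely many stubs in the sector.

Every statement below has a mirror image, with left and right exchanged. A *comb* is a ray of period $w$ together with disjoint rays $Z+kw$, $k\ge0$, that branch from it on one side. These are its *teeth*.

**Lemma 3.2.**

1. *$X$ is semilinear on the half-strip between two rays of the same direction in a producible tree, and on the region between the base and the first tooth of a producible comb. In particular, the two walls of a configuration have different directions.*
2. *If the left wall has period $w$ and cannot be lined, then there is a left ray $Z$, pointing strictly between the walls, such that every $Z+kw$ with $k\geq 0$ can be grown from the wall.*

*Proof.* We use Büchi's theorem [3]: a nonempty set of infinite words definable in monadic second-order logic contains an eventually periodic word.

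(1) Cut the half-strip into finite slices, congruent from some point on. A way of growing inside it until no stub remains is then an infinite word. Such words exist, and they form a definable set, because being joined to the boundary by parent pointers is a monadic second-order property. So some filling is eventually periodic. Nothing else can enter the strip, so its black tiles are exactly the points of $X$ there. In a comb, the half-strips between consecutive teeth are translates of each other and can all be filled in the same way.

(2) Extend the periodic part of the wall in both directions, and take the quotient by $w$ of the side facing the sector. This is a half-cylinder. Grow in it until no stub remains. If the result is finite, it lifts to a periodic family of finite trees. Those rooted far along the wall avoid the rest of the configuration and form a lining.

Otherwise the half-cylinder admits an infinite path, and hence an eventually periodic one. Its lifts far along the wall are the teeth of a producible comb. By (1), the target is not in the comb, so it is to the right of the teeth. It follows, using (1) again, that the teeth point strictly between the walls. All but finitely many of them therefore avoid the configuration. □

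A stub is *live* if it points into an infinite component of the empty positions of the sector, and *dead* otherwise. Stubs in the sector are ordered from right to left along the boundary of the tree. When a configuration is extended, a set of stubs stands for the stubs that descend from it. A set of stubs is *right-free* if no right ray can be grown from it; *left-free* is defined likewise. Both properties persist under extension.

A wall is *open* if it has infinitely many stubs in the sector, and *closed* otherwise. A *tail* of an open wall is the set of those stubs that lie beyond some point. Only finitely many stubs in the sector lie outside given tails.

Let $K$ be a set with finitely many points in the sector. We can grow finitely many paths from an open wall, each occupying a new point of $K$, until no further point of $K$ can be reached from the wall. We then choose a tail beyond these paths and say that it is *kept from* $K$.

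Let $e$ be an edge far along an open wall of period $v$. For $N\ge1$, the seed and the path to $e+Nv$ give a replacement past $K_N$ for $e$ with shift $Nv$. The wall beyond $e$ avoids $K_N$. The set $K^+=\bigcup_N K_N$ stays within bounded distance of a half-line in direction $-v$. Since the sector has angle less than $\pi$, only finitely many points of $K^+$ lie in it. So a tail can be kept from $K^+$.

The main tool is the following theorem, whose proof in Section 4 uses only Lemma 3.2.

**Theorem 4.1 (Sweeping).** *Let $F$ be a set of stubs of a configuration. There is an extension by descendants of $F$, leaving the right wall unchanged, that is* reduced *in the following sense. In it, and in every further such extension, each finite set $E\subseteq F$ satisfies one of the following.*

* **(a)** *There is an extension by finitely many tiles and lined left rays, all descending from $E$, in which no stub of $E$ is live.*
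* **(b)** *There are two extensions $\alpha_1,\alpha_2$, each by finitely many tiles and lined left rays descending from $E$, a vector $u\ne0$, and a ray $Z$, such that $Z$ can be grown in $\alpha_1$ and $Z+u$ can be grown in $\alpha_2$. In each case the ray is a right ray and grows from the leftmost live stub of $E$.*

### 3.2 There Is No Target

*Proof of Theorem 3.1.* The argument uses Lemmas 3.3, 3.4 and 3.6, which are proved below. Suppose that there is a target.

By Lemma 3.6, there is a configuration whose live stubs split into a right-free set $F$ and a left-free set $G$. The set $F$ contains the live stubs of a left tail, and $G$ those of a right tail, whenever these walls are open.

Pass to a reduced extension for $G$, using the mirror image of Theorem 4.1. If the right wall is now open, keep a tail from $K^+$. Let $E$ be the finite set of live stubs of $G$ outside this tail. Since $G$ is left-free, alternative (a) holds for $E$. Afterwards the right wall is closed or has a tail kept from $K^+$, and every other live stub belongs to $F$.

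Lemma 3.3 now gives a sector $\Sigma_1$ and a period $V$ of its right wall such that

$$z\in X\implies z+V\in X$$

for all $z\in\Sigma_1$ far enough from the walls. The mirror-image argument gives a sector $\Sigma_2$ and a period $W$ of its left wall, with the same implication for $W$.

Replace each of the four walls by a parallel line. Let $P_d$ be the convex set of points on the inner side of all four lines, at distance more than $d$ from each. By Lemma 3.4, every $P_d$ contains the target. For the same reason, $V$ and $W$ are linearly independent, and every translate of the cone that they span contains the target. Fix $d$ so large that both implications hold on $P_d$, and put $c=|V|+|W|$.

Some coset $L$ of $\mathbb ZV+\mathbb ZW$ contains the target. If $X$ misses $L\cap P_{d+c}$, then $X$ is semilinear on this set, a contradiction. So take $z\in X\cap L\cap P_{d+c}$.

Any point $z'\in P_{d+c}\cap(z+\mathbb NV+\mathbb NW)$ can be reached from $z$ by steps $V$ and $W$ that stay within distance $c$ of the segment $zz'$. These steps stay in $P_d$, so $z'\in X$. Thus $X$ includes a semilinear set that contains the target, again a contradiction. □

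**Lemma 3.3.** *Suppose that the right wall is closed or has a tail kept from $K^+$, and that the set $F$ of all other live stubs is right-free. Then there are an extension with the same right wall and a period $V$ of that wall such that $z+V\in X$ for every $z\in X$ in the new sector that is far enough from its left wall.*

*Proof.* Let $v$ be a period of the right wall and of its lining, if it has one. Pass to a reduced extension for $F$. If the left wall is closed or can be lined, make it closed and put $V=v$.

Otherwise let $w$ be its period, let $Z$ be given by Lemma 3.2, and let $w'$ be a period of $Z$. Since $w'$ points strictly between $v$ and $w$, there are positive integers $N,a,b$ with

$$V:=Nv=bw'-aw.$$

Grow $Z+aw$, which becomes the left wall, and take an edge $e$ in its periodic part. Then $e+V=(e-aw)+bw'$ is an edge of $Z$ with the same state. The path to it gives a replacement past $K$ for $e$ with shift $V$, and the new wall beyond $e$ avoids $K$. If that wall is open, keep a tail from $K$.

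Apply Theorem 4.1 to the finitely many live stubs outside the tails. Alternative (b) is excluded because $F$ is right-free, so we obtain (a). Now complete the assembly arbitrarily.

Every point of $X$ in the final sector is occupied. Apart from points within bounded distance of the left wall, its tile belongs to the right lining or descends from one of the two tails. In the first case $z+V\in X$ by periodicity. In the other cases it follows from (1). □

**Lemma 3.4.** *No target lies within bounded distance of a wall of one of its configurations. Consequently, if $Z$ is a wall of $\alpha_0$ or a ray that can be grown in $\Sigma_0$, then $X$ is semilinear on the points of $\Sigma_0$ within any fixed distance of $Z$.*

*Proof.* Suppose that the target is within bounded distance of the right wall. Then it lies on a half-line $\ell$ parallel to that wall.

Every right ray is then parallel to $\ell$ and separates the target from the wall. A lattice path of bounded length from a suitable point of $\ell$ to the wall meets all right rays that we add, so only boundedly many can be added. Add them until no more can be grown. The right wall can now be lined, since otherwise the mirror image of Lemma 3.2 would supply another right ray.

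All live stubs are right-free, so Lemma 3.3 applies. On the part of $\ell$ in the sector, $X$ is eventually closed under adding $V$. Each residue class modulo $V$ is therefore eventually constant, and $X$ is semilinear there. This is a contradiction.

If the last assertion failed, some target would lie in that neighborhood of $Z$, and it would have a configuration with $Z$ as a wall. □

**Lemma 3.5.** *Let $K$ be a replacement past for an edge $e$, with nonzero shift $u$. Suppose that the right wall descends from $e$ by a path avoiding $K$, and that the left wall does not descend from $e$. Then every left ray that can be grown from a descendant of $e$ meets $K$ on its way from $e$.*

*Proof.* Suppose that some such ray avoids $K$. Grow it, and let $\Sigma$ be the new sector. The boundary of $\Sigma$ consists of descendants of $e$. The initial vertex of $e$ is joined to the former left wall without meeting that boundary, so it lies outside $\Sigma$. Since $K$ is connected, contains this vertex, and avoids the boundary, $K$ lies outside $\Sigma$ as well.

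Thus the two walls can be grown after the original past, and their translates by $u$ can be grown after the replacement past. In both cases the enclosed region starts out empty, and we can fill it in the same way. Hence $z\in X\iff z+u\in X$ for all $z\in\Sigma$.

Every line leaves $\Sigma$. So from any $z\in\Sigma$, repeated steps $u$ or repeated steps $-u$ lead inside $\Sigma$ to a point within distance $|u|$ of its boundary, and membership in $X$ does not change along the way. By Lemma 3.4, $X$ is semilinear near the boundary. This gives a Presburger definition of $X\cap\Sigma$, although $\Sigma$ contains the target. □

**Lemma 3.6.** *There is a configuration whose live stubs split into a right-free set $F$ and a left-free set $G$. The set $F$ contains the live stubs of a tail of the left wall if that wall is open, and $G$ does the same for the right wall.*

*Proof.* If the right wall of $\alpha_0$ is open, keep a tail from $K_1$. By Lemma 3.5 this tail is left-free. Pass to a reduced extension for all the other live stubs. If the left wall is now open, make a tail of it right-free in the same way.

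Apply Theorem 4.1 to the finite set $E$ of live stubs outside the tails. In case (a), the tails serve as $F$ and $G$.

In case (b), translate $\alpha_2$ by $-u$, so that the same ray $Z$ can be grown from the same edge $e$ in both $\alpha_1$ and $\alpha_2$. Grow it in both. In either configuration, every live stub now descends from $e$ or belongs to the left tail. Let $J_i$ consist of the seed and the path to $e$ in $\alpha_i$. Then $J_i$ is a replacement past for $e$ in the other configuration, with shift $\pm u$.

We play the two configurations against each other. We maintain a finite set $\beta$ of branches of $Z$ that is disjoint from both $\alpha_1$ and $\alpha_2$. Initially $\beta$ is empty and $i=1$. A round is as follows.

* If the live stubs descending from $e$ in $\alpha_i\cup Z\cup\beta$ are left-free, stop. They form the required set $G$, and the left tail forms $F$.
* Otherwise choose a left ray from one of them. By Lemma 3.5 it meets $J_{3-i}$, and hence $\alpha_{3-i}$. Add to $\beta$ its part before the first meeting with $\alpha_{3-i}$. Call the resulting path from $e$, including the last edge into $\alpha_{3-i}$, a *contact path*. Replace $i$ by $3-i$.

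A contact path into $\alpha_j$ closes a cycle with the tree $\alpha_j$. The ray $Z$ leaves this cycle on its right and goes to infinity, so the interior is on its left. In configuration $j$, all live descendants of $e$ are therefore to the right of the contact path. Hence each contact path lies to the right of all earlier ones.

It remains to show that the game stops. Walk along the boundary of $\alpha_j$, starting on the left of $e$ and continuing out along the left wall. The grid edges incident to $\alpha_j$ that we pass form a sequence indexed by $\mathbb N$. Contact paths do not cross, so successive contacts with $\alpha_j$ occur strictly later in this sequence. If the game continues, they eventually pass all of the finitely many edges in the sequence that belong to $J_{3-j}$.

After that, no path from a live descendant of $e$ in configuration $j$ can reach $J_{3-j}$. Indeed, from a point so reached, follow $J_{3-j}$ toward $e$ until it first enters $\alpha_j$. It avoids $Z\cup\beta$, so it enters by an edge later in the sequence than the last contact, and there is no such edge. By Lemma 3.5, the game stops. □

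### 3.3 Directed Systems Suffice

**Corollary 3.7.** *For $X\subseteq\mathbb N^2$ the following are equivalent.*

1. *$X$ weakly self-assembles in a temperature-1 TAS confined to $\mathbb N^2$.*
2. *$X$ weakly self-assembles in a directed temperature-1 TAS confined to $\mathbb N^2$.*
3. *$X$ is semilinear.*

*Proof.* By Theorem 3.1, it remains to prove that (3) implies (2). Give $(x,y)$ the coordinates $n=x+y$ and $j=x$. A semilinear set is a Boolean combination of linear inequalities and congruences. So there are rationals $0=s_0<\dots<s_m=1$ and integers $L,C$, with all $Ls_i$ integral, that have the following property. Let $p_i(n)$ be the number of integers $0\le k<n$ with $(k\bmod L)<Ls_i$. For large $n$, membership in $X$ depends only on $n$ and $j$ modulo $L$ and on the numbers $j-p_i(n)$ truncated to $[-C-1,C+1]$.

Call the points with $|j-p_i(n)|\le C$ the $i$th band. Give each point in band $i$, or in the gap between bands $i$ and $i+1$, the child $(n+1,\,j+p_i(n+1)-p_i(n))$. A gap never shrinks. When it grows by a point, make that point a second child of the adjacent point of band $i+1$.

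Together with a finite initial part, this defines a spanning tree of $\mathbb N^2$ whose edges go north or east. Its colored subtrees, with their incoming edges, fall into finitely many translation classes. Use one tile type for each class, and label each tree edge with the class of the child. The resulting system is directed and paints $X$. □

## 4 Sweeping a Sector

In this section we prove Theorem 4.1. The idea is to push growth toward the right wall. A path that collides with something on its left encloses the branches on that side, which makes them harmless. We explore paths from right to left, but build them from left to right, so that every collision is of this kind.

### 4.1 Slits and Searches

We first straighten the right wall. Let $v$ be a period of this wall and its lining, and extend their periodic part in both directions. Let $\Gamma$ be a $v$-periodic simple polygonal curve following its boundary on the side of the sector, so closely that it crosses only grid edges incident to the wall or its lining. Choose $v'\in\mathbb Z^2$ such that the curves $\Gamma+kv'$ are disjoint, and let $\Lambda=\mathbb Zv+\mathbb Zv'$.

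An essential simple closed curve on a torus is piecewise-linearly isotopic to a straight one [7]. So there is a piecewise-linear homeomorphism of the plane, commuting with $\Lambda$, that takes $\Gamma$ to a line. It moves points by bounded distances. Redraw the grid through this map, and rotate so that $v$ points east.

Subdivide the edges at their bends and at their crossings with $\Gamma+\Lambda$. Paths now advance along a subdivided edge one vertex at a time, keeping their state. We obtain a $\Lambda$-periodic plane graph with straight edges. Attach to the tree a half-line of $\Gamma$, starting beyond the finite part of the configuration, and regard its vertices as occupied. This obstructs only edges incident to the wall or its lining. Erasing the added vertices at the end returns us to the original model, and cannot make a dead stub live.

The *level* of a vertex is its ordinate. Levels form a discrete set. Within the sector, the levels are bounded below and each level is bounded to the west.

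The *slit* of a vertex $x=(\xi,\eta)$ is the curve

$$\{(\xi+t,\ \eta-\varepsilon t/(1+t)) : t\ge0\},$$

directed eastward. Here $\varepsilon>0$ is smaller than every gap between levels and every nonzero absolute slope of an edge. A slit contains no other vertex, and distinct slits are disjoint.

Let $S$ be an infinite path grown in the sector. Follow $\Gamma$ in from infinity, then the tree, and then $S$. The region on the right of this curve is said to be *right of $S$*.

**Lemma 4.2.** *Let $H$ consist of $S$ and finite trees branching from it on its right. Then infinitely many vertices $x$ of $H$ are* visible*: apart from $x$, the slit of $x$ lies right of $S$ and misses both $H$ and the original configuration.*

*Proof.* Suppose first that some level has infinitely many vertices of $H$, and take the lowest such level. Only finitely many edges of $H$ go below it. So the slits of all but finitely many of its vertices miss $H$.

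Otherwise every level has finitely many vertices of $H$, and $H$ reaches arbitrarily high levels. Take a large height $h$ that is not a level, and the easternmost edge $f$ of $H$ at that height. Let $c>h$ be the least level with a vertex of $H$ on or east of $f$. Edges do not cross, so $f$ remains easternmost at all heights between $h$ and $c$. The slit of the easternmost vertex of $H$ at level $c$ therefore misses $H$.

In both cases, $H$ has only finitely many vertices below the chosen vertex. A far point of the slit can thus be joined to $\Gamma$ by a vertical segment missing $S$, so the slit is right of $S$. Only finitely much of the original configuration is right of $S$, and all but finitely many of these slits miss it. □

The *type* of an edge is its state together with its position modulo $\Lambda$. There are finitely many types. For an edge $e$ with initial vertex $x$, we define the *search from $e$*. It takes place in the empty plane and depends only on the type of $e$, up to translation.

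Along any path starting with $e$ we keep a stack of *frames*. A frame consists of an edge of the path, its initial vertex (the *base*), and the slit of that vertex. The *root frame* is the frame of $e$. The stack changes by two rules.

* When the path leaves a later vertex $y$, a frame opens at $y$ if the slit of $y$ is on the right of the path there and misses the part of the path since the base of the innermost open frame.
* When the path crosses the slit of the innermost open frame, that frame closes.

The search examines the self-avoiding paths starting with $e$ in depth-first order, trying the rightmost continuation first. It does not continue along two kinds of edge.

* An edge on which the root frame closes is an *exit*.
* Any other edge that ends at an earlier vertex $y$ of its own path is a *collision*. If some open frame has its base strictly after $y$, take the outermost such frame and *discard* all unexamined edges that descend from its edge.

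An infinite search has a *limit path*, namely the infinite path all of whose edges are examined.

A stub $e$ with initial vertex $x$ is *exposed* if the slit of $x$ meets the tree only at $x$, and turning clockwise from $e$ around $x$ we meet the slit before any edge of the tree. The search from $e$ is *blocked* when it examines an edge, other than an exit, that ends at a vertex of the tree other than $x$.

**Lemma 4.3.** *Let $e$ be an exposed live stub.*

1. *If the search from $e$ is finite or is blocked, then we can grow finitely many descendants of $e$, none meeting its slit, after which every live stub descending from $e$ crosses that slit from its left side.*
2. *Otherwise the limit path is a ray that can be grown from $e$. We call it the* trunk *of $e$.*

*Proof.* We stop the search if it is blocked. We first claim that an examined path meets the slit of an open frame only when that frame is innermost, and only from the left of the slit.

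For consecutive open frames $b,a$, consider the simple curve that comes in along the slit of $b$, follows the path, and goes out along the slit of $a$. For the root frame $a$, come in along $\Gamma$ and the tree instead. When $a$ opens, the path enters the left side of this curve. From there it can meet the slit of $a$ only from the left, and the slit of $b$ only from the right. At a first violation of the claim, these two restrictions would apply to the same slit, or the first would already exclude the meeting. This proves the claim.

(1) Consider the finite tree of examined paths, with exits, collisions and the blocked edge as leaves. Go through its leaves from left to right. For each, grow the path to it as far as empty positions allow, without growing the final edge of an exit. A remaining stub that descends from $e$ is an exit or an unexamined edge. We show that the unexamined ones are dead.

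If the search was blocked, the blocked path is the leftmost one and is grown first. It closes a cycle with the old tree. The slit of $e$ leaves this cycle on its right and goes to infinity, so the interior is on the left. Every edge that was still waiting to be examined branches to the left of this path, and so is enclosed.

Now consider an edge discarded from a frame $a$ by a collision at the end of a path $P$. It branches to the left of $P$ after the base of $a$. There are two cases.

* Suppose that $P$ is grown completely. Its cycle starts at or after the base of the frame preceding $a$. By the rule for opening frames and the claim, the cycle meets the slit of $a$ only at its base. So the interior is on the left, and the discarded edge is enclosed.
* Suppose that $P$ runs into a path $P'$ grown earlier. Then $P'$ branches to the left of $P$, and does so at or before the base of $a$, because everything further left in $a$ was discarded. The two paths close a cycle. Their common initial part is joined to $\Gamma$ and so lies outside it. Hence the interior is on the left of $P$. The discarded edge is enclosed if its initial vertex is present at all.

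(2) The limit path $P$ avoids the tree, so it can be grown and stays in the sector. By Lemma 4.2 it has infinitely many visible vertices. At each of them a frame opens that never closes along $P$ and is never discarded.

Compare the search inside such a frame $a$, on the paths where $a$ is open, with the search from an edge of the same type. The rules for opening and closing inner frames refer only to the path since the base of $a$. A collision with anything before that base would discard $a$, so none occurs. A collision on a path where $a$ has closed discards either $a$ as well, which does not happen, or only descendants of the edge on which $a$ closed. So the two searches agree.

The part of $P$ from $a$ on is therefore the limit path of the type of $a$. Two visible vertices have frames of the same type, so $P$ is eventually periodic. □

### 4.2 Proof of the Sweeping Theorem

*Proof of Theorem 4.1.* Let $\Psi$ be the set of directions of the eventually periodic limit paths. It is finite, and depends only on the right wall and the fixed drawing. Measure directions counterclockwise from that wall.

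The *rank* of a configuration is the number of directions in $\Psi$ that do not exceed the direction of its left wall. Among the extensions by descendants of $F$ that leave the right wall unchanged, choose one of minimum rank. Further extensions have the same rank. We show that these are reduced.

Minimality has the following consequence.

> (∗) If a trunk that is a left ray can be grown from $F$, then no left ray of strictly smaller direction can be grown from $F$.

By Lemma 3.2, every such trunk can therefore be lined. Fix one periodic family of lining trees for each type that occurs in this way.

Given $E$, repeat the following, with $e$ the leftmost live stub of $E$.

1. If $e$ is exposed and its search is finite or blocked, apply Lemma 4.3(1).
2. If $e$ is exposed and its trunk is a left ray, grow the trunk and line it. Call the trunk with its lining a *piece*.
3. Otherwise grow just the one vertex at the end of $e$.

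Each step leaves finitely many live stubs in $E$. If the process stops, we have (a).

Suppose that it does not stop. By König's lemma, there is an infinite path $S$ that passes through infinitely many of the processed stubs. We always process the leftmost live stub, so every step is taken on $S$ or to its left. Let $H$ consist of $S$ and all branches grown on its right. Each step contributes only finitely many vertices to $H$, since $S$ leaves each piece to the right of its trunk. By Lemma 4.2, $H$ has infinitely many visible vertices. Their slits also miss everything grown to the left of $S$.

*No visible vertex is created in a step of kind 1.* After such a step on $S$, the path $S$ crosses the slit of the processed stub from its left side. The arc of $S$ up to this crossing and a segment of the slit bound a region on the right of $S$. All vertices that the step contributes to $H$ lie in this region or on its boundary. A slit that starts at one of them and stays right of $S$ would have to cross the other slit, which is impossible.

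*Only finitely many visible vertices lie on pieces*, where a piece includes its base. Suppose otherwise. For a visible vertex $x$ on a piece, let $y$ be the trunk vertex from which $x$ hangs, with $y=x$ if $x$ is on the trunk. Then $y$ lies on $S$. Let $C$ be the simple curve formed by the slit of $x$, the tree path from $x$ to $y$, and the trunk from $y$ on. Let $R$ be the closed region between the slit and the trunk that $C$ bounds.

Far along, $S$ is left of the slit and right of the trunk. Once it has left $C$, it cannot meet $C$ again. So $S$ from $y$ on lies in $R$. The path before $y$, and the whole tree as it was before this piece was grown, are joined to $\Gamma$ without crossing $C$. Apart from $y$, they lie outside $R$.

There are finitely many types of trunk, each with a fixed periodic lining. So only finitely many curves $C$ occur up to translation by $\Lambda$, even when the states on the curve and at $y$ are taken into account. Choose two equal ones, $C$ and $C'=C+u$, on pieces far apart along $S$, with $y$ before $y'=y+u$.

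These curves are disjoint. Since $y'\in R$, the curve $C'$ lies in the interior of $R$. Since $y\notin R+u$, the curve $C$ misses $R+u$. Hence $R+u$ lies in the interior of $R$.

The segment of $S$ from $y$ up to, but not including, $y'$ lies in $R\setminus(R+u)$. So does the trunk from $y$ on. The sets $(R+ku)\setminus(R+(k+1)u)$, $k\ge0$, are pairwise disjoint. We can therefore repeat the segment forever, obtaining a ray $Z^*$ of period $u$, and attach a translate of the trunk in every period. This is a comb. It can be grown from the tree as it was before the first piece, after following that trunk up to $y$.

The inclusion $R+u\subseteq R$ shows that the direction of $u$ is at most that of the trunk. It is strictly smaller, because the teeth are disjoint. The target is right of the first tooth and, by Lemma 3.2, is not in the comb. So $Z^*$ is a left ray, contradicting (∗).

Thus infinitely many visible vertices $x$ are created in steps of kind 3 and are not bases of pieces. Each lies on $S$, and the next edge $e$ of $S$ is processed at a later step. At that time $e$ is exposed: its slit is free, and no branch to its right has been grown at $x$.

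That step is not of kind 1, since $S$ never crosses the slit of $x$. It is not of kind 2, since $x$ is not the base of a piece. So the trunk of $e$ can be grown and is a right ray. Two of these stubs have the same type. The configurations at those two moments, with their trunks, satisfy (b). □

## 5 Conclusion

We have shown that nondeterminism cannot take the place of cooperation for tile systems that grow in a cone. However complicated their individual terminal assemblies may be, a pattern common to all of them is semilinear. In the quadrant it can already be painted by a directed system.

Several questions are not answered here.

1. Does Theorem 3.1 hold without the cone, as the question in [5] asks in full generality? Our proof needs two walls to start from. It also uses their convexity in an essential way: to keep a tail from $K^+$, and to conclude in Lemma 3.5 that every line leaves the sector.

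2. Does every temperature-1 system confined to a cone have a terminal assembly that is itself semilinear? Our argument compares different assemblies, and it needs their colors to agree.

3. How large can the description of $X$ be in terms of the number of tile types? The proof gives no bound. For comparison, finite terminal assemblies of directed systems have size bounded linearly, in width and height, by the size of the system [10].

4. Corollary 3.7 concerns patterns. Is there a temperature-1 analog of the theorem of [2] for shapes, that is, a shape in a cone that strictly self-assembles only in undirected systems? By Theorem 3.1 such a shape would be semilinear, so the undecidability argument of [2] cannot produce it.
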